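\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rep}{R}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\newcommand*{\K}{\mathrm K}
\newcommand*{\KK}{\mathrm{KK}}
\newcommand*{\Tang}{\mathrm T}
\newcommand*{\Cont}{\mathrm C}
\newcommand*{\Un}{\mathrm U}
\newcommand*{\pt}{\mathrm{pt}}
\newcommand*{\pr}{\mathrm{pr}}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\Lef}{\mathrm{Lef}}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\R}{\mathbb R}
\newcommand*{\C}{\mathbb C}
\newcommand*{\Mat}{\mathbb M}
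\newcommand*{\PV}{\mathbb PV}

\begin{document}
\title[A direct proof of the equivariant Lefschetz formula]{A direct proof of the equivariant Lefschetz formula for correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Lefschetz formula of Dell'Ambrogio, Emerson and Meyer for equivariant self-correspondences of a closed manifold. The proof takes place in topological equivariant K-theory, with the Thom isomorphism as its main tool. It works for all connected compact Lie groups, with no condition on the fundamental group.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This article revisits the equivariant Lefschetz formula that Dell'Ambrogio, Emerson and Meyer proved in \cite[Theorem~1.1]{DEM} by means of Kasparov theory. Our aim is to derive it directly from the Thom isomorphism.

For a self-map of a closed manifold~\(X\) with non-degenerate fixed points, the theorem of Lefschetz and Hopf says that two integers agree:
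\begin{enumerate}
\item the number of fixed points, counted with signs;
\item the supertrace of the induced endomorphism of the rational cohomology, or the rational K-theory, of~\(X\).
\end{enumerate}
In~\cite{DEM}, a compact Lie group~\(G\) acts on~\(X\), integers become elements of the representation ring~\(\Rep(G)\), and the self-map becomes a smooth \emph{correspondence}
\begin{equation}
\label{eq:corr}
X\xleftarrow{b}(M,\xi)\xrightarrow{f}X
\end{equation}
in the sense of \cite{CS,EM2}. Here \(M\) is a \(G\)-manifold of finite orbit type, possibly non-compact, \(b\) and~\(f\) are smooth \(G\)-maps, \(f\) is \(\K_G\)-oriented, and \(\xi\in\K_G^{\dim M-\dim X}(M)\) has compact support. The class~\(\varphi\) of~\eqref{eq:corr} acts on \(\K_G^*(X)\) by the grading-preserving map
\[
\varphi_*(a)=f_!(b^*a\cdot\xi).
\]
The role of the fixed-point set is played by \(Q=\{m\in M\mid b(m)=f(m)\}\). The maps \(b\) and~\(f\) \emph{intersect smoothly} if \(Q\) is a submanifold and \(\Tang Q\) is the kernel of \(Df-Db\colon\Tang M|_Q\to f^*\Tang X|_Q\). The cokernel~\(\eta\) is then a vector bundle, the \emph{excess intersection bundle}. A \(\K_G\)-orientation on~\(\eta\) induces one on~\(Q\), as we recall in Section~\ref{sec:geometric_formula}.

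The proof in~\cite{DEM} computes the categorical trace of~\(\varphi\) twice. The geometric computation uses duality and an excess intersection formula in a category of correspondences. The homological one requires \(G\) to be a \emph{Hodgkin} group, that is, connected with torsion-free fundamental group. Its main step puts \(\Cont(X)\) into the thick subcategory of~\(\KK^G\) generated by~\(\C\). This rests on a Baum--Connes theorem for coactions~\cite{MN} and on the theory of compactly generated triangulated categories. An earlier approach~\cite{DEKM} uses module spectra and additivity of traces. One could also appeal to the equivariant K\"unneth theorem of Hodgkin, Snaith and McLeod (see~\cite{RS}), but that is itself a substantial theorem, with the same restriction on~\(G\). Closest to the present article are Emerson's treatments of the trivial group~\cite{E1} and, by localisation, of the circle~\cite{E2}.

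In Section~\ref{sec:geometric} we embed~\(X\) in a representation, with tubular neighbourhood~\(N\), and pull back the Bott class along \((x,n)\mapsto n-x\). This gives a class \(\delta\in\K_G^0(X\times N)\). The device comes from Dold's fixed-point index~\cite{Dold}. Pairing \(\delta\) with the correspondence gives an element of~\(\Rep(G)\), and a single homotopy turns it into an index on~\(Q\). This is an easy case of the clean intersection formula of Quillen~\cite{Quillen}; see~\cite{BB} for the bivariant version.

In Section~\ref{sec:homological} we show that the same element is a supertrace. This is linear algebra once \(\delta\) is written as a sum of exterior products; the argument goes back to Lefschetz and Weil (compare \cite{DP,E1}). For a torus, such a decomposition exists over the field of fractions because only fixed cells contribute, as in Segal's localisation theorem~\cite{Segal}. To pass from a maximal torus~\(T\) to~\(G\), we embed \(G/T\) in a projective space as a highest weight orbit. The Euler class of its normal bundle is non-zero. Once this class is inverted, the K\"unneth map for \(G/T\) is a retract of the one for projective space, which is bijective. This observation takes the place of the deep results mentioned above.

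Together, the two sections give the following theorem.

\begin{theorem}
\label{the:main}
Let \(G\) be a connected compact Lie group, \(F\) the field of fractions of~\(\Rep(G)\), and \(X\) a closed \(G\)-manifold. Let \(\varphi\) be the class of a smooth correspondence~\eqref{eq:corr} in which \(b\) and~\(f\) intersect smoothly. Suppose that \(\eta\) is \(\K_G\)-oriented, and give~\(Q\) the induced \(\K_G\)-orientation.

Then \(\K_G^*(X)\otimes_{\Rep(G)}F\) has finite dimension, and the supertrace of~\(\varphi_*\) on it is the index in~\(\Rep(G)\) of the Dirac operator on~\(Q\) twisted by \(\xi|_Q\cdot e(\eta)\), where \(e(\eta)\) is the Euler class.
\end{theorem}

For Hodgkin groups this is \cite[Theorem~1.1]{DEM}. Other connected groups are treated there by passing to a finite cover, which Theorem~\ref{the:main} makes unnecessary for manifolds. The formula for disconnected groups comes out on the way (Remark~\ref{rem:disconnected}).

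Section~\ref{sec:Kasparov}, which is not needed for Theorem~\ref{the:main}, shows that the same arguments yield the trace formula for \(\Cont^*\)-algebras in \cite[Section~3.3]{DEM}. We do not discuss the Lefschetz class in K-homology or the Hattori--Stallings traces that are also studied in~\cite{DEM}.

\section{Lefschetz indices in topological K-theory}
\label{sec:geometric}

We recall the standard properties of wrong-way maps, define the Lefschetz index of a correspondence as an integral, and evaluate it. In this section \(G\) is any compact Lie group. Manifolds are smooth, of finite orbit type and without boundary. Maps, bundles and tubular neighbourhoods are equivariant.

\subsection{Wrong-way maps}

We write \(\K_G^*\) for complex, \(\Z/2\)-graded equivariant K-theory with compact supports~\cite{Segal}. Products are graded commutative, and \(\K_G^*(\pt)=\Rep(G)\) lies in even degree.

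A \emph{class on~\(Y\) supported in} a closed invariant subset~\(Z\) is an element of the representable equivariant K-theory of \((Y,Y\setminus Z)\). Such classes pull back along arbitrary \(G\)-maps, and a product is supported in the intersection of the supports. The group \(\K_G^*(Y)\) is the inductive limit over compact~\(Z\). So a compactly supported class may be computed on any open invariant neighbourhood of its support, and it is unchanged by homotopies with compact support in \(Y\times[0,1]\).

A \(\K_G\)-orientation on a vector bundle~\(V\) is an equivariant Spin\(^c\)-structure. It gives a Thom class~\(\tau_V\), supported in the zero section, and a Thom isomorphism \(a\mapsto a\cdot\tau_V\). Thom classes are natural and satisfy \(\tau_{V\oplus W}=\tau_V\cdot\tau_W\). The \emph{Euler class} \(e(V)\) is the restriction of~\(\tau_V\) to the zero section.

A \(\K_G\)-oriented smooth map \(f\colon M\to X\) factors as
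\[
M\to V\hookrightarrow X\times E'\to X,
\]
a zero section followed by an open embedding and a projection, where the bundle~\(V\) and the representation~\(E'\) are \(\K_G\)-oriented. The map~\(f_!\) is the composite of the Thom isomorphism for~\(V\), extension by zero, and the inverse Thom isomorphism for~\(E'\). It is independent of the factorisation and functorial in~\(f\), and it commutes with restriction to closed subgroups. For a \(\K_G\)-oriented manifold~\(Y\), let \(\int_Y\) be the wrong-way map of \(Y\to\pt\). By the Index Theorem, \(\int_Ya\) is the index of the Dirac operator on~\(Y\) twisted by~\(a\). See \cite{ASi,EM1} for these facts.

Let \(r\colon N\to X\) be a vector bundle. The total space of \(f^*N\) is
\begin{equation}
\label{eq:P}
P=\{(m,n)\in M\times N\mid f(m)=r(n)\},
\end{equation}
with projections \(p\colon P\to M\) and \(\tilde f\colon P\to N\). A factorisation of~\(f\) pulls back to one of~\(\tilde f\), so that \(\tilde f\) is \(\K_G\)-oriented. Thom isomorphisms and extension by zero commute with this pull-back and with multiplication from the left. Hence
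\begin{equation}
\label{eq:base_change}
u\cdot r^*f_!(y)=\tilde f_!(\tilde f^*u\cdot p^*y)
\qquad\text{for } u\in\K_G^*(N),\ y\in\K_G^*(M).
\end{equation}

\subsection{The diagonal class}

By the Mostow--Palais Theorem, the closed manifold~\(X\) embeds in an even-dimensional \(\K_G\)-oriented representation~\(E\), for instance a complex one. Let \(\beta=\tau_E\) be the Bott class; it is even and supported in~\(\{0\}\). From now on, \(r\colon N\to X\) is the normal bundle of~\(X\), identified with an open tubular neighbourhood in~\(E\). The manifold~\(N\) inherits a \(\K_G\)-orientation from~\(E\).

Pull~\(\beta\) back along the map \(X\times N\to E\), \((x,n)\mapsto n-x\). The result is supported in the diagonal copy of~\(X\), which is compact. So it is a class
\[
\delta\in\K_G^0(X\times N).
\]

\begin{lemma}
\label{lem:diagonal}
For all \(a\in\K_G^*(X)\), we have \((\pr_X)_!(\delta\cdot\pr_N^*r^*a)=a\).
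\end{lemma}

\begin{proof}
Let \(B\subseteq E\) be an invariant open ball around~\(0\) with \(X+B\subseteq N\). The map \((x,v)\mapsto(x,x+v)\) identifies \(X\times B\) with a neighbourhood of the support of~\(\delta\). It respects \(\pr_X\) and its \(\K_G\)-orientation, and it turns \(\delta\) into~\(\beta\). On \(X\times B\), the maps \((x,v)\mapsto r(x+tv)\) form a homotopy from \(\pr_X\) to \(r\circ\pr_N\). Thus \(\delta\cdot\pr_N^*r^*a\) becomes \(\pr_X^*a\cdot\beta\), which the inverse Thom isomorphism sends to~\(a\).
\end{proof}

\subsection{The index on the coincidence manifold}
\label{sec:geometric_formula}

Given a correspondence~\eqref{eq:corr}, form~\(P\) as in~\eqref{eq:P}. It is \(\K_G\)-oriented through the composite \(P\to N\to\pt\). The map \((bp,\tilde f,p)\colon P\to X\times N\times M\) is a closed embedding, hence proper. So there is an \(\Rep(G)\)-linear map
\begin{equation}
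\label{eq:I}
I\colon\K_G^0(X\times N)\to\Rep(G),\qquad
I(w)=\int_P(bp,\tilde f)^*w\cdot p^*\xi.
\end{equation}
We call \(\Lef=I(\delta)\) the \emph{Lefschetz index} of the correspondence. Explicitly,
\[
\Lef=\int_Pp^*\xi\cdot s^*\beta,
\qquad\text{where } s\colon P\to E,\quad s(m,n)=n-b(m).
\]

If \(s(m,n)=0\), then \(f(m)=r(n)=b(m)=n\). Hence the zero set of~\(s\) is~\(Q\), viewed inside the zero section \(M\subseteq P\). Along~\(Q\), we have \(\Tang P=\Tang M\oplus f^*N\) and \(E=f^*\Tang X\oplus f^*N\), and
\[
Ds=(Df-Db)\oplus\id.
\]
If \(b\) and~\(f\) intersect smoothly, we therefore get an exact sequence
\begin{equation}
\label{eq:sequence}
0\to\Tang Q\to(\Tang M\oplus f^*N)|_Q\xrightarrow{Ds}Q\times E\to\eta\to0.
\end{equation}
So \(Ds\) embeds the normal bundle~\(\nu\) of \(Q\subseteq P\) into \(Q\times E\), and
\begin{equation}
\label{eq:splittings}
Q\times E\cong\eta\oplus\nu,\qquad \Tang P|_Q\cong\Tang Q\oplus\nu.
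\end{equation}
A \(\K_G\)-orientation on~\(\eta\) now determines one on~\(\nu\) and then one on~\(Q\). This is the \emph{induced} \(\K_G\)-orientation, which is defined by the same sequence~\eqref{eq:sequence} in \cite[Section~2.6]{DEM}.

Conventions about the order of the summands in~\eqref{eq:splittings} do not affect our formula. They make no difference on components of~\(Q\) where \(\eta\), and hence~\(\nu\), has even rank. Where \(\eta\) has odd rank~\(d\), the class \(e(\eta)\) vanishes because it is pulled back from \(\K^1_{\mathrm{Spin}^c(d)}(\pt)=0\).

\begin{theorem}
\label{the:geometric}
If \(b\) and~\(f\) intersect smoothly and \(\eta\) is \(\K_G\)-oriented, then
\[
\Lef=\int_Q\xi|_Q\cdot e(\eta).
\]
\end{theorem}

\begin{proof}
Let \(\xi\) be supported in the compact set \(Z\subseteq M\). Then \(p^*\xi\cdot s^*\beta\) is supported in \(Z\cap Q\). So we may replace~\(P\) by a tubular neighbourhood of~\(Q\), which we identify with the total space of \(\pi\colon\nu\to Q\). For \(q\in Q\), \(v\in\nu_q\) and \(0\le t\le1\), let
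\[
p_t(q,v)=p(q,tv),\qquad
s_t(q,v)=
\begin{cases}
t^{-1}s(q,tv)&\text{if }t>0,\\
D_qs(v)&\text{if }t=0.
\end{cases}
\]
These are continuous equivariant homotopies. Each~\(s_t\) vanishes exactly on~\(Q\); for \(t=0\) this is the injectivity of \(Ds\) on~\(\nu\). Thus the classes \(p_t^*\xi\cdot s_t^*\beta\) form a homotopy supported in the compact set \((Z\cap Q)\times[0,1]\), and we may compute the integral at \(t=0\).

On \(Q\times E\cong\eta\oplus\nu\) we have \(\beta=\tau_\eta\cdot\tau_\nu\), and \(s_0\) corresponds to the inclusion of the second summand. Hence \(s_0^*\beta=\pi^*e(\eta)\cdot\tau_\nu\). By~\eqref{eq:splittings} and functoriality, \(\int_\nu=\int_Q\circ\,\pi_!\), where \(\pi_!\) is the inverse Thom isomorphism. So
\[
\Lef=\int_\nu\pi^*\bigl(\xi|_Q\cdot e(\eta)\bigr)\cdot\tau_\nu
=\int_Q\xi|_Q\cdot e(\eta).\qedhere
\]
\end{proof}

\section{The homological Lefschetz index of a correspondence}
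\label{sec:homological}

We now identify \(\Lef\) with a supertrace. No assumption on the intersection of \(b\) and~\(f\) is needed for this.

A compact Lie group~\(H\) is \emph{topologically cyclic} if it has a dense cyclic subgroup or, equivalently, if \(H\cong\Z/k\times\Un(1)^\ell\) for some \(k\ge1\), \(\ell\ge0\). Let \(\theta\) be a primitive \(k\)th root of unity. Sending \(z_0\) to~\(\theta\) defines a homomorphism from
\[
\Rep(H)=\Z[z_0,z_1^{\pm1},\dots,z_\ell^{\pm1}]/(z_0^k-1)
\qquad\text{to}\qquad
F_H=\Q(\theta)(z_1,\dots,z_\ell).
\]
The field~\(F_H\) is the field of fractions of a direct factor of \(\Rep(H)\otimes\Q\), so it is flat over~\(\Rep(H)\). No non-trivial character \(H\to\Un(1)\) maps to \(1\in F_H\). For Theorem~\ref{the:main} we only need tori, for which \(F_H\) is just the field of fractions of~\(\Rep(H)\).

\begin{theorem}
\label{the:homological}
Let \(G\) be a compact Lie group, and let \(\varphi\) be the class of a smooth self-correspondence~\eqref{eq:corr} of a closed \(G\)-manifold~\(X\).
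\begin{enumerate}
\item If \(H\subseteq G\) is a closed, topologically cyclic subgroup, then the image of \(\Lef\) in~\(F_H\) is the supertrace of~\(\varphi_*\) on \(\K_H^*(X)\otimes_{\Rep(H)}F_H\).
\item If \(G\) is connected, then \(\Lef\) is the supertrace of~\(\varphi_*\) on \(\K_G^*(X)\otimes_{\Rep(G)}F\).
\end{enumerate}
In both cases, the vector space has finite dimension.
\end{theorem}

The proof, in Section~\ref{sec:trace}, uses one lemma for each part.

\subsection{A K\"unneth formula for topologically cyclic groups}

Let \(H\) be topologically cyclic and write \(h(Y)=\K_H^*(Y)\otimes_{\Rep(H)}F_H\).

\begin{lemma}
\label{lem:Kunneth}
For a closed \(H\)-manifold~\(X\) and a locally compact \(H\)-space~\(Y\), the exterior product \(h(X)\otimes_{F_H}h(Y)\to h(X\times Y)\) is bijective.
\end{lemma}

\begin{proof}
A compact smooth \(H\)-manifold is a finite \(H\)-CW-complex~\cite{Illman}. So \(X\) has a finite filtration by closed invariant subsets whose successive differences are cells \(H/L\times\R^d\). Since \(F_H\) is a flat \(\Rep(H)\)-module and a field, both sides have long exact sequences in the variable~\(X\). By the Five Lemma, we may replace~\(X\) by a single cell.

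If \(L=H\), the map is the suspension isomorphism. If \(L\ne H\), choose a character \(\chi\ne1\) of~\(H\) that is trivial on~\(L\). It acts as the identity on \(\K_H^*(H/L\times Y')\cong\K_L^*(Y')\) for every locally compact \(H\)-space~\(Y'\). Since \(1-\chi\) is invertible in~\(F_H\), both sides vanish.
\end{proof}

\subsection{Restriction to a maximal torus}

Let \(X\) be a compact \(G\)-space. For another compact \(G\)-space~\(Y\), denote the exterior product by
\[
\kappa_Y\colon\K_G^*(Y)\otimes_{\Rep(G)}\K_G^*(X)\to\K_G^*(Y\times X).
\]
Let \(\PV\) be the projective space of a complex representation~\(V\). The projective bundle theorem \cite[Proposition~3.9]{Segal} says that \(\K_G^*(\PV\times X)\) is free over \(\K_G^*(X)\) on the powers of the Hopf bundle with exponents \(0,\dots,\dim V-1\). Hence \(\kappa_{\PV}\) is bijective. This is a quick consequence of the Thom isomorphism; the argument is recalled at the end of Section~\ref{sec:Kasparov}.

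Now let \(G\) be connected, with maximal torus~\(T\). The induction isomorphism identifies \(\kappa_{G/T}\) with the \(\Rep(T)\)-linear extension of the restriction map,
\[
\kappa\colon\Rep(T)\otimes_{\Rep(G)}\K_G^*(X)\to\K_T^*(X).
\]
We compare it with \(\kappa_{\PV}\) by means of the self-intersection formula, which Atiyah and Segal~\cite{ASe} use in a similar way for the inclusion of a fixed-point set.

\begin{lemma}
\label{lem:torus}
There is a non-zero element \(c\in\Rep(T)\) that annihilates the kernel and the cokernel of~\(\kappa\).
\end{lemma}

\begin{proof}
Let \(V\) be an irreducible unitary representation of~\(G\) whose highest weight~\(\omega\) is regular, for instance the sum of the positive roots. The weight space~\(V_\omega\) is a line, spanned by a unit vector~\(v\), and its stabiliser is~\(T\). Indeed, an element that fixes this line fixes the functional \(A\mapsto\langle Av,v\rangle\) on the Lie algebra of~\(G\). This functional is~\(\omega\), extended by zero on the root spaces, and a regular weight has coadjoint stabiliser~\(T\). So the orbit of~\(V_\omega\) gives an embedding
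\[
i\colon G/T\to\PV.
\]

The tangent space of~\(\PV\) at~\(V_\omega\) is \(\Hom(V_\omega,V/V_\omega)\). It has no non-zero \(T\)-invariant vectors because \(\omega\) has multiplicity one. The same then holds for the normal space~\(W\) of the orbit. As a real representation, \(W\) is therefore isomorphic to a sum of non-trivial complex characters of~\(T\). This makes the normal bundle \(G\times_TW\) of~\(i\) a complex vector bundle. Its Euler class \(c\in\K_G^0(G/T)=\Rep(T)\) is a product of factors \(1-\chi\) with characters \(\chi\ne1\). Since \(\Rep(T)\) is an integral domain, \(c\ne0\).

Both \(i_!\) and~\(i^*\) are compatible with exterior products. So we have a commuting diagram, with tensor products over~\(\Rep(G)\):
\[
\begin{CD}
\Rep(T)\otimes\K_G^*(X) @>{i_!\otimes\id}>> \K_G^*(\PV)\otimes\K_G^*(X) @>{i^*\otimes\id}>> \Rep(T)\otimes\K_G^*(X)\\
@V{\kappa}VV @V{\kappa_{\PV}}V{\cong}V @VV{\kappa}V\\
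\K_T^*(X) @>{(i\times\id)_!}>> \K_G^*(\PV\times X) @>{(i\times\id)^*}>> \K_T^*(X).
\end{CD}
\]
Each row composes to multiplication by~\(c\), since a Thom class restricts to the Euler class. Hence \(\sigma=(i^*\otimes\id)\circ\kappa_{\PV}^{-1}\circ(i\times\id)_!\) satisfies \(\sigma\kappa=c\) and \(\kappa\sigma=c\).
\end{proof}

\begin{example}
The map \(\kappa\) itself need not be bijective. Let \(G=\mathrm{SO}(3)\) and \(X=G/T=S^2\), so that \(\Rep(T)=\Z[z^{\pm1}]\). Restriction to the poles identifies \(\K_T^0(X)\) with the pairs of Laurent polynomials that agree modulo \(1-z\). The image of~\(\kappa\) consists of the pairs that agree modulo \(1-z^2\). The proof above embeds \(G/T\) as a conic in the projective plane and gives \(c=1-z^2\), up to a unit.
\end{example}

\subsection{The trace computation}
\label{sec:trace}

\begin{proof}[Proof of Theorem~\ref{the:homological}]
(1) The constructions in Section~\ref{sec:geometric} commute with restriction to~\(H\), so we may assume \(G=H\). By Lemma~\ref{lem:Kunneth}, there is a finite decomposition
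\[
\delta=\sum_jx_j\times u_j\qquad\text{in }h(X\times N),
\]
where \(x_j\in h(X)\) and \(u_j\in h(N)\) are homogeneous of the same parity~\(|x_j|\). Define linear functionals \(\lambda_j\colon h(X)\to F_H\) by \(\lambda_j(a)=\int_Nu_j\cdot r^*a\). Since \((\pr_X)_!(x\times u)=x\int_Nu\), Lemma~\ref{lem:diagonal} says that
\begin{equation}
\label{eq:identity}
a=\sum_j\lambda_j(a)\,x_j\qquad\text{for all }a.
\end{equation}
So \(h(X)\) has finite dimension, and \(\varphi_*\) is the sum of the maps \(a\mapsto\lambda_j(a)\,\varphi_*(x_j)\). Each of these has rank at most one and acts only on the part of parity~\(|x_j|\). Therefore,
\begin{equation}
\label{eq:supertrace}
\str\varphi_*=\sum_j(-1)^{|x_j|}\lambda_j(\varphi_*x_j).
\end{equation}
By \eqref{eq:base_change}, graded commutativity and~\eqref{eq:I},
\begin{align*}
\lambda_j(\varphi_*x_j)
&=\int_Nu_j\cdot r^*f_!(b^*x_j\cdot\xi)\\
&=\int_P\tilde f^*u_j\cdot(bp)^*x_j\cdot p^*\xi
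=(-1)^{|x_j|}I(x_j\times u_j),
\end{align*}
where all maps are extended \(F_H\)-linearly. The signs cancel, and \(\str\varphi_*=I(\delta)=\Lef\) in~\(F_H\).

(2) Every element of~\(G\) is conjugate to one in~\(T\). So \(\Rep(G)\) embeds in~\(\Rep(T)\), and \(F\) is a subfield of~\(F_T\). By Lemma~\ref{lem:torus}, \(\kappa\) induces an isomorphism
\[
\bigl(\K_G^*(X)\otimes_{\Rep(G)}F\bigr)\otimes_FF_T\cong\K_T^*(X)\otimes_{\Rep(T)}F_T.
\]
It intertwines the two actions of~\(\varphi\), because \(\varphi_*\) commutes with restriction and is \(\Rep(T)\)-linear on \(\K_T^*(X)\). Dimensions and supertraces are unchanged by field extensions. So the claim follows from~(1) with \(H=T\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
By Theorems \ref{the:homological}(2) and~\ref{the:geometric}, the supertrace is defined and equal to \(\int_Q\xi|_Q\cdot e(\eta)\). This is the index of the twisted Dirac operator.
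\end{proof}

\begin{remark}
\label{rem:disconnected}
For disconnected~\(G\), Theorems \ref{the:homological}(1) and~\ref{the:geometric} express the image of the index in each field~\(F_H\) as a supertrace. This includes the Cartan subgroups used in~\cite{DEM}. These images determine the index. Indeed, any \(g\in G\) generates a dense subgroup of some such~\(H\). Then \(z_0(g)\) is a primitive \(k\)th root of unity, so evaluation at~\(g\) vanishes on the kernel of \(\Rep(H)\to F_H\).
\end{remark}

\section{Traces of Kasparov morphisms}
\label{sec:Kasparov}

Finally, we carry Section~\ref{sec:homological} over to \(\Cont^*\)-algebras. Let \(G\) be a compact Lie group. Let \(A\) be a dualisable object of~\(\KK^G\), with dual~\(A^*\), unit \(\delta\in\KK_0^G(\C,A\otimes A^*)\) and counit \(\varepsilon\in\KK_0^G(A^*\otimes A,\C)\). In particular, \((\id_A\otimes\varepsilon)\circ(\delta\otimes\id_A)=\id_A\). The \emph{trace} of \(\varphi\in\KK_0^G(A,A)\) is
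\[
\tr\varphi=\varepsilon\circ(\id_{A^*}\otimes\varphi)\circ\mathrm{flip}\circ\delta\in\Rep(G).
\]
The \emph{bootstrap class} of~\cite{DEM} is the smallest triangulated subcategory of~\(\KK^G\) that is closed under countable direct sums and contains the algebras \(\Ind_L^G\Mat_n\), for all actions of closed subgroups~\(L\) on matrix algebras~\(\Mat_n\). For Cartan subgroups, the first statement below is proved in \cite[Section~3]{DEM} using Baaj--Skandalis duality and the Baum--Connes conjecture for Abelian groups.

\begin{theorem}
Let \(A\) be dualisable and in the bootstrap class, and let \(\varphi\in\KK_0^G(A,A)\). For each closed, topologically cyclic subgroup \(H\subseteq G\), the image of \(\tr\varphi\) in~\(F_H\) is the supertrace of~\(\varphi_*\) on \(h(A)=\K^H_*(A)\otimes_{\Rep(H)}F_H\). If \(G\) is connected, then \(\tr\varphi\) is the supertrace of~\(\varphi_*\) on \(\K^G_*(A)\otimes_{\Rep(G)}F\).
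\end{theorem}

\begin{proof}
We claim that \(h(D)\otimes_{F_H}h(A^*)\to h(D\otimes A^*)\) is bijective for all~\(D\) in the bootstrap class. Both sides are homological functors of~\(D\) that commute with countable direct sums, so we may take \(D=\Ind_L^G\Mat_n\). This is the section algebra of a bundle of matrix algebras over the closed \(H\)-manifold~\(G/L\). A cell filtration of~\(G/L\) gives extensions of nuclear algebras, which remain exact after tensoring with~\(A^*\). This reduces the claim to \(H\)-algebras of the form \(\Cont_0(\R^d)\otimes\Ind_{L'}^H\Mat_n\).

If \(L'\ne H\), both sides vanish as in Lemma~\ref{lem:Kunneth}. If \(L'=H\), the action on~\(\Mat_n\) defines a central extension of~\(H\) by~\(\Un(1)\). The extension group is topologically generated by its centre and one more element, so it is Abelian and the extension splits. Hence \(\Mat_n\) is \(H\)-equivariantly Morita equivalent to~\(\C\), and the claim follows.

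Taking \(D=A\), we may write \(\delta=\sum_jx_j\times u_j\) in \(h(A\otimes A^*)\), with \(x_j\) and~\(u_j\) of equal parity. Let \(\lambda_j(a)=\varepsilon_*(u_j\times a)\). The relation between \(\delta\) and~\(\varepsilon\) gives~\eqref{eq:identity} and hence~\eqref{eq:supertrace}. The flip sends \(x_j\times u_j\) to \((-1)^{|x_j|}u_j\times x_j\), so the right-hand side of~\eqref{eq:supertrace} is the image of \(\tr\varphi\). This proves the first statement.

The second follows as in Theorem~\ref{the:homological}(2), once Lemma~\ref{lem:torus} is known with \(\K^G_*(A)\) in place of \(\K_G^*(X)\). Its proof applies unchanged provided \(\kappa_{\PV}\) remains bijective, and the usual argument shows this. Let \(\Un(1)\) act on~\(V\) by scalars and trivially on~\(A\). It acts freely on the unit sphere~\(SV\), so
\[
\K^G_*(\Cont(\PV)\otimes A)\cong\K^{G\times\Un(1)}_*(\Cont(SV)\otimes A).
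\]
By the Thom isomorphism with coefficients~\cite{Kasparov}, the other two terms in the exact sequence for the unit ball and its boundary are both \(\K^G_*(A)[z^{\pm1}]\). The map between them is multiplication by \(e=\sum_j(-z)^j[\Lambda^jV]\), which is injective because \(e\) has constant term~\(1\). So the displayed group is its cokernel,
\[
\bigl(\Rep(G)[z^{\pm1}]/(e)\bigr)\otimes_{\Rep(G)}\K^G_*(A).
\]
The case \(A=\C\) identifies the first factor with \(\K_G^*(\PV)\), as required.
\end{proof}

\end{document}
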